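# A short proof of the Tang–Wang theorem on singular stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Wang proved existence, uniqueness, a blow-up criterion, time continuity and a non-explosion criterion for stochastic equations whose drift and noise take values outside the state space. We give a short proof of the whole theorem, under fewer hypotheses. The maximal solution is the limit of a single subsequence of the regularised solutions. No cut-off of the singular equation and no gluing are needed, and the estimates come from Itô's formula and Doob's maximal inequality.

## 1. The theorem

Let $H\subset M$ be separable Hilbert spaces with a dense continuous embedding. We write $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, and $|\cdot|$, $(\cdot,\cdot)$ for those of $M$. Thus $|x|\le c_0\|x\|$.

Let $W=\sum_kW_ke_k$ be a cylindrical Brownian motion on a separable Hilbert space $U$, with respect to a complete right-continuous filtration $(\mathcal F_t)$. The Hilbert–Schmidt norms on $\mathcal L_2(U;H)$ and $\mathcal L_2(U;M)$ are also written $\|\cdot\|$ and $|\cdot|$. Consider
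$$dX=f(t,X)\,dt+h(t,X)\,dW,\qquad X(0)=X_0. \tag{E}$$
Here $f:[0,\infty)\times H\to M$ and $h:[0,\infty)\times H\to\mathcal L_2(U;M)$ are measurable. The datum $X_0$ is any $\mathcal F_0$-measurable $H$-valued random variable. We usually omit the argument $t$ of the coefficients.

As in [TW], a *local solution* $(X,\tau)$ consists of a stopping time $\tau>0$ and a progressively measurable $H$-valued process on $[0,\tau)$. Almost surely, $X$ must be continuous in $M$, bounded in $H$ on compact subintervals, and satisfy the integral form of (E) in $M$. The solution is *maximal* if $\limsup_{t\uparrow\tau}\|X(t)\|=\infty$ a.s. on $\{\tau<\infty\}$.

Let $\mathscr K$ be the class of positive measurable functions $K(t,r)$ on $[0,\infty)^2$ that are locally integrable in $t$ and nondecreasing in $r$. Fix a 1-Lipschitz function $\beta:M\to[0,\infty)$. The main case is $\beta(x)=|x|$.

**Hypothesis (H).** There are measurable maps $f_n:[0,\infty)\times H\to H$ and $h_n:[0,\infty)\times H\to\mathcal L_2(U;H)$, functions $K,K_n\in\mathscr K$, numbers $0\le\varepsilon_n\to0$ and a dense set $M_0\subset M$ with the following properties. Put $f_\infty=f$, $h_\infty=h$ and $\varepsilon_\infty=0$. In (H1)–(H3), $t\ge0$, $N\ge1$ and $\|x\|,\|y\|\le N$ are arbitrary.

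**(H1)** For $n<\infty$, we have $\|f_n(0)\|\le K_n(t,0)$ and
$$\|f_n(x)-f_n(y)\|\le K_n(t,N)\|x-y\|,\qquad \|h_n(x)-h_n(y)\|^2\le K_n(t,N)\|x-y\|^2 .$$

**(H2)** For $n<\infty$,
$$2\langle f_n(x),x\rangle+\|h_n(x)\|^2\le K(t,\beta(x))(1+\|x\|^2).$$

**(H3)** For $n\le l\le\infty$, we have $|f_n(x)|\le K(t,N)$ and
$$2(f_n(x)-f_l(y),x-y)+|h_n(x)-h_l(y)|^2\le K(t,N)(\varepsilon_n+|x-y|^2).$$

**(H4)** If $x_n\to x$ in $C([0,T];M)$ and $\sup_{n,t}\|x_n(t)\|<\infty$, then
$$\int_0^T(f_n(x_n)-f(x),z)\,dt\to0\qquad\text{for all }z\in M_0 .$$

**Theorem.** *Assume (H).*

**(i)** *Equation (E) has a unique maximal solution $(X,\tau)$, and every local solution is a restriction of it. Moreover,*
$$\limsup_{t\uparrow\tau}\beta(X(t))=\infty\quad\text{a.s. on }\{\tau<\infty\}.$$

**(ii)** *Suppose there are bounded linear maps $T_n:M\to H$ such that $\|T_nx-x\|\to0$ for each $x\in H$ and, for all $n,t,N$,*
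$$\big|\,2\langle T_nf(x),T_nx\rangle+\|T_nh(x)\|^2\,\big|\le K(t,N)\qquad\text{when }\|x\|\le N .$$
*Then $X\in C([0,\tau);H)$ a.s.*

**(iii)** *Suppose there are $0\le F\in L^1_{\rm loc}([0,\infty))$ and $1\le V\in C^2([0,\infty))$, with $V(r)\to\infty$ as $r\to\infty$, such that for all $t\ge0$ and $x\in H$,*
$$V'(|x|^2)\big\{2(f(x),x)+|h(x)|^2\big\}+2V''(|x|^2)\sum_k(h(x)e_k,x)^2\le F(t)V(|x|^2).$$
*Then $\tau=\infty$ a.s.*

Section 5 checks that this contains all of the main theorem of Tang and Wang [TW, Theorem 2.1]. It also contains their refined blow-up criterion [TW, Proposition 2.1]. We do not revisit their applications to particular fluid models.

## 2. Previous results and what is new

Alonso-Orán, Rohde and Tang [ART] proved an earlier theorem of this kind. They use tightness, and need a compact embedding and square-integrable data. Tang and Wang [TW] removed these two requirements by introducing the asymptotic monotonicity in (H3). Their theory has since been developed for particular equations, for example in [KTW] and [AGMT]. The proof in [TW] is the simplest previous proof of the abstract theorem that I know.

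We keep the classical plan followed there: bound the approximations in the strong norm and compare them in the weak norm (see [MB, Chapter 3]). The execution differs as follows.

| | Proof in [TW] | Proof here |
|---|---|---|
| Auxiliary equations | Cut-off singular equations, and a two-parameter family of regularised cut-off equations | The regularised equations only |
| Estimates | Conditional moments, Burkholder–Davis–Gundy, Gronwall, and a six-term splitting caused by the cut-off | Doob's inequality |
| Maximal solution | A limit for each cut-off level, uniqueness for the cut-off equation, then gluing | One subsequence |
| Continuity in $H$ | Fourth moments of increments and Kolmogorov's criterion | Doob's inequality |
| Four conditions on the noise alone, marked † in Section 5 | Assumed | Not needed |

The main simplification is Step 2 below. We stop the $n$-th approximation when it reaches level $n$. Along a fast subsequence these stopping times eventually *increase*, and their limit is the maximal lifetime. Positivity of the lifetime and the blow-up criterion follow at once.

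This step is related to the Cauchy lemma of Glatt-Holtz and Ziane [GZ, Lemma 5.1], which also compares stopping times along a fast subsequence. That lemma works near a fixed level and needs an additional estimate near time zero. Goodair's extension [G] reaches the blow-up time under an equicontinuity estimate at all times. Letting the levels increase makes both estimates unnecessary here.

The second simplification is Lemma 2, which gives continuity without any assumed bound on the martingale part.

Lemma 1 is classical. Using such an inequality to obtain convergence in probability for monotone equations follows Krylov [Kr]. That no bound on the martingale part is needed is also the point of the stochastic Gronwall lemma [S]. Part (iii) is Khasminskii's Lyapunov argument, as in [TW].

## 3. Tools

Besides Itô's formula in a Hilbert space and Doob's maximal inequality, we use three textbook facts.

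**(F1)** A sequence that is bounded in $H$ and converges in $M$ converges weakly in $H$ to the same limit, by weak compactness. Hence $\|\cdot\|$, extended by $+\infty$, is lower semicontinuous on $M$. In particular, Borel subsets of $H$ are Borel in $M$.

**(F2)** If $\int_0^T|\Phi_n|^2dt\to0$ in probability, then $\int_0^T\Phi_n\,dW\to0$ in probability [DZ, Chapter 4].

**(F3)** An SDE whose coefficients take values in $H$ and $\mathcal L_2(U;H)$, satisfy (H1), and have $\|h_n(\cdot,0)\|^2\in L^1_{\rm loc}$, has an $H$-continuous maximal solution for every $\mathcal F_0$-measurable datum.

Fact (F3) is Picard iteration with the usual localisation to balls; see [DZ, Chapter 7] for the iteration. Time-integrable Lipschitz constants are harmless, since $(\int k\|u\|)^2\le\int k\cdot\int k\|u\|^2$. The proof in [TW] starts from the same fact.

The *drift* of a real Itô process $dZ=\alpha\,dt+\phi\,dW$ is $\alpha$. On a stochastic interval $[0,\sigma)$, we require integrability of $\alpha$ and square integrability of $\phi$ only pathwise, on compact subintervals. In both lemmas, $0\le k\in L^1(0,T)$ is deterministic.

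**Lemma 1.** *Let $\sigma\le T$ be a stopping time, and let $Z>0$ be an Itô process on $[0,\sigma)$ with drift at most $kZ$. Then for $a>0$,*
$$\mathbb P\Big(\sup_{t<\sigma}Z(t)>aZ(0)\Big)\le\frac1a\exp\int_0^Tk\,dt .$$

*Proof.* The process $L(t)=e^{-\int_0^tk}Z(t)/Z(0)$ starts at $1$ and has nonpositive drift. So $0<L\le1+m$, where $m$ is its stochastic integral part. Stop $m$ at $\sigma$ or when its quadratic variation reaches $j$, whichever comes first. Then $1+m$ is a nonnegative martingale of mean $1$. By Doob's inequality its supremum exceeds any $a'>0$ with probability at most $1/a'$. Take $a'=ae^{-\int_0^Tk}$ and let $j\to\infty$. ∎

**Lemma 2.** *Let $Z_n$ be real Itô processes on $[0,T]$, bounded by a common constant, whose drifts are at most $k$ in absolute value. Suppose that a.s. $Z_n(t)\to Z(t)$ for all $t$. Then $Z$ is a.s. continuous.*

*Proof.* Put $D=Z_n-Z_l$. By Itô's formula the drift of $D^2$ is at least $-4k|D|$. So $D(t)^2+4\int_0^tk|D|\,ds$ is a bounded local submartingale, and hence a submartingale. Doob's inequality gives
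$$\delta^2\,\mathbb P\Big(\sup_{t\le T}|D(t)|>\delta\Big)\le\mathbb E\Big[D(T)^2+4\int_0^Tk|D|\,dt\Big].$$
The right side tends to $0$ as $n,l\to\infty$, by dominated convergence. Hence a subsequence of $(Z_n)$ converges uniformly a.s., and its limit is $Z$. ∎

Finally, (H3) with $l=\infty$ and the Cauchy–Schwarz inequality give
$$|h_n(x)-h(y)|^2\le K(t,N)\big(\varepsilon_n+|x-y|^2+4|x-y|\big)\qquad\text{for }\|x\|,\|y\|\le N. \tag{1}$$
By (H2), $\|h_n(0)\|^2\le K(t,\beta(0))$. Taking $n=1$ and $x=0$ in (1), we see that $|h|^2$, like $|f|$, has a locally integrable bound in $t$ on each ball of $H$. So the integrals in (E) exist for every progressively measurable process with paths locally bounded in $H$.

## 4. Proof of the theorem

Let $(\mathrm E_n)$ be equation (E) with coefficients $f_n,h_n$ and the same datum $X_0$. For $n<\infty$, let $(X_n,\zeta_n)$ be its maximal solution from (F3). For integers $R\ge1$, put
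$$\sigma_n^R=R\wedge\zeta_n\wedge\inf\{t<\zeta_n:\beta(X_n(t))\ge R\},\qquad\inf\emptyset=\infty .$$
These stopping times are nondecreasing in $R$.

### Step 1. Two estimates, and uniqueness

By (H2), the drift of $Z=1+\|X_n\|^2$ on $[0,\sigma_n^R)$ is at most $K(t,R)Z$. Lemma 1 gives
$$\mathbb P\Big(\sup_{t<\sigma_n^R}\|X_n(t)\|^2>a(1+\|X_0\|^2)\Big)\le\frac1a\exp\int_0^RK(t,R)\,dt .$$
Hence $\sigma_n^R<\zeta_n$ a.s., and
$$\lim_{N\to\infty}\sup_n\mathbb P(S_n^R>N)=0,\qquad\text{where }S_n^R=\max_{t\le\sigma_n^R}\|X_n(t)\|. \tag{2}$$

Next let $n\le l\le\infty$, and let $u,v$ solve $(\mathrm E_n),(\mathrm E_l)$ on $[0,\sigma)$, where $\sigma\le T$. Take $\varepsilon>\varepsilon_n$. By (H3), the drift of $Z=\varepsilon+|u-v|^2$ is at most $K(t,N)Z$ until $\|u\|\vee\|v\|$ first exceeds $N$. Apply Lemma 1 up to that time with $a=\delta^2/\varepsilon$, and let $\varepsilon\downarrow\varepsilon_n$:
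$$\mathbb P\Big(\sup_{t<\sigma}|u-v|>\delta,\ \ \sup_{t<\sigma}\big(\|u\|\vee\|v\|\big)\le N\Big)\le\frac{\varepsilon_n}{\delta^2}\exp\int_0^TK(t,N)\,dt. \tag{3}$$

Let $(u,\tau)$ and $(v,\tau')$ be local solutions of (E). Use (3) with $n=l=\infty$ and $\sigma=T\wedge\tau\wedge\tau'$, for all rational $T,N,\delta$. The right side is zero, so $u=v$ on $[0,\tau\wedge\tau')$ a.s. If $u$ is maximal, then $\tau'\le\tau$, because on $\{\tau<\tau'\}$ the path $v$ is bounded in $H$ on $[0,\tau]$. This proves both uniqueness assertions in (i).

For finite $n,l$, (2) and (3) show that for every $R$,
$$D_{n,l}^R:=\max_{t\le\sigma_n^R\wedge\sigma_l^R}|X_n(t)-X_l(t)|\longrightarrow0\quad\text{in probability as }n,l\to\infty. \tag{4}$$

### Step 2. The limit and its lifetime

By (4), choose $n_1<n_2<\cdots$ such that $\mathbb P(D^{j+1}_{n,l}>2^{-j})\le2^{-j}$ for all $n,l\ge n_j$. Hypothesis (H) passes to subsequences: for (H4), fill in the missing paths with $x$. We may therefore relabel so that $n_j=j$.

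Put $\rho_n=\sigma_n^n$. By the Borel–Cantelli lemma, a.s. for all large $n$,
$$|X_{n+1}-X_n|\le2^{-n}\quad\text{on }[0,\rho_n\wedge\rho_{n+1}]. \tag{5}$$
Fix such a sample point, and consider only $n>\beta(X_0)$ so large that (5) holds from $n$ on. By continuity,
$$\beta(X_n)\le n\ \text{ on }[0,\rho_n],\qquad\text{and}\qquad\beta(X_n(\rho_n))=n\ \text{ if }\rho_n<n. \tag{6}$$

*We claim that $\rho_n<\rho_{n+1}$.* Otherwise $\rho_{n+1}\le\rho_n<n+1$. At time $\rho_{n+1}$, (5) and (6) would then give
$$n+1=\beta(X_{n+1})\le\beta(X_n)+2^{-n}\le n+2^{-n},$$
which is false.

So $\rho_n$ eventually increases strictly to a limit $\tau\in(0,\infty]$. By (5), $X_n$ converges in $M$, locally uniformly on $[0,\tau)$, to an $M$-continuous path $X$, and
$$|X-X_n|\le2^{1-n}\quad\text{on }[0,\rho_n].$$
If $\tau<\infty$, then (6) gives $\beta(X(\rho_n))\ge n-1$ for large $n$. Thus
$$\limsup_{t\uparrow\tau}\beta(X(t))=\infty\quad\text{a.s. on }\{\tau<\infty\}. \tag{7}$$
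As an a.s. limit of stopping times, $\tau$ is a stopping time. Likewise $X\mathbf 1_{[0,\tau)}=\lim_nX_n\mathbf 1_{[0,\rho_n)}$ is progressively measurable in $M$.

### Step 3. The limit solves (E)

Put $\tau_R=R\wedge\inf\{t<\tau:\beta(X(t))\ge R\}$. By (7) and continuity, $\tau_R<\tau$ and $\tau_R\uparrow\tau$. Fix $R$, and write $\sigma_n=\sigma_n^{R+1}$ and $S_n=S_n^{R+1}$.

Since $X_n\to X$ uniformly on $[0,\tau_R]$, a.s. $\tau_R\le\sigma_n$ for all large $n$. By (F1),
$$\sup_{t\le\tau_R}\|X(t)\|\le\liminf_nS_n .$$
The right side is a.s. finite by (2), since Fatou's lemma gives $\mathbb P(\liminf_nS_n>N)\le\sup_n\mathbb P(S_n>N)$. So $X$ is $H$-valued and locally bounded in $H$. By (F1) it is progressively measurable in $H$.

Fix $t\ge0$ and $z\in M_0$. Put $\theta=t\wedge\tau_R$ and
$$A_n=\int_0^{\theta\wedge\sigma_n}(f_n(X_n)-f(X),z)\,ds,\qquad B_n=\int_0^{\theta\wedge\sigma_n}|h_n(X_n)-h(X)|^2\,ds .$$
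Almost surely, $\theta\wedge\sigma_n=\theta$ for large $n$. By (H4) and (1), applied pathwise, $A_n$ and $B_n$ tend to zero along every subsequence on which $S_n$ is bounded. Hence $(|A_n|+B_n)\mathbf 1_{\{S_n\le N\}}\to0$ a.s. for each $N$. By (2), $A_n$ and $B_n$ tend to zero in probability.

Now pair $(\mathrm E_n)$ at time $\theta\wedge\sigma_n$ with $z$, and let $n\to\infty$ using (F2). We obtain
$$\Big(X(\theta)-X_0-\int_0^\theta f(X)\,ds-\int_0^\theta h(X)\,dW,\ z\Big)=0\quad\text{a.s.}$$
Let $z$ range over a countable dense subset of $M_0$, $t$ over the rationals and $R$ over the integers. By continuity in $t$, $(X,\tau)$ solves (E). It is maximal by (7), since $\beta(x)\le\beta(0)+c_0\|x\|$. This proves (i).

### Step 4. Continuity in $H$

Put $\theta_N=N\wedge\inf\{t<\tau:\|X(t)\|>N\}$. By (i), $\theta_N<\tau$ and $\theta_N\uparrow\tau$. On $\Omega_N=\{\|X_0\|\le N\}\in\mathcal F_0$, we have $\|X\|\le N$ on the closed interval $[0,\theta_N]$, by (F1).

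Since $T_nX$ is an Itô process in $H$,
$$Z_n(t)=\mathbf 1_{\Omega_N}\|T_nX(t\wedge\theta_N)\|^2$$
is a real Itô process. By the hypothesis of (ii), its drift is at most $K(t,N)$ in absolute value. The Banach–Steinhaus theorem gives $c_1:=\sup_n\|T_n\|_{H\to H}<\infty$, so $Z_n\le c_1^2N^2$. Also $Z_n(t)\to\mathbf 1_{\Omega_N}\|X(t\wedge\theta_N)\|^2$ for every $t$.

By Lemma 2 this limit is a.s. continuous. Letting $N\to\infty$ shows that $\|X\|$ is continuous on $[0,\tau)$. By (F1), $X$ is also weakly continuous in $H$. It is therefore strongly continuous, which proves (ii).

### Step 5. Non-explosion

By Itô's formula in $M$, the hypothesis of (iii) says that $Z=V(|X|^2)$ has drift at most $FZ$. By Lemma 1, $Z$ is a.s. bounded on $[0,T\wedge\tau)$. So are $|X|$ and $\beta(X)$. By (7), $\tau>T$ a.s. Since $T$ is arbitrary, (iii) follows. ∎

## 5. The hypotheses of Tang and Wang imply ours

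In [TW] the drift is $f=b+g$, where $b$ takes values in $H$. Their Assumption (A) asks for measurable maps $g_n,h_n$ with values in $H$ and $\mathcal L_2(U;H)$, a function $K\in\mathscr K$, a dense set $M_0\subset M$, and numbers $\lambda_{n,l}\ge0$ tending to $0$ as $n,l\to\infty$. These must satisfy the following conditions. We never use those marked †.

**(R1)** $|g_n(x)|+|h_n(x)|\le K(t,\|x\|)$, and $|g_n(x)-g(x)|+|h_n(x)-h(x)|\to0$ for every $(t,x)$.

**(R2)** On bounded subsets of $[0,\infty)\times H$, each $g_n$ and $h_n$ is bounded and Lipschitz in $x$ for the norms $\|\cdot\|$.

**(R3)** If $x_n,x$ are paths bounded in $H$, $x_n\to x$ in $C([0,T];M)$, and $z\in M_0$, then $\int_0^T|(g_n(x_n)-g(x),z)|\,dt\to0$, and
$$\int_0^T\sum_k\big((h_n(x_n)-h(x))e_k,z\big)^2dt\to0. \tag{†}$$

**(R4)** $2\langle g_n(x),x\rangle+\|h_n(x)\|^2\le K(t,|x|)(1+\|x\|^2)$, and
$$\sum_k\langle h_n(x)e_k,x\rangle^2\le K(t,|x|)(1+\|x\|^4). \tag{†}$$

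**(A1)** $\|b(x)\|\le K(t,|x|)\|x\|$. On the ball $\|x\|\le N$, $b$ is $K(t,N)$-Lipschitz both for $\|\cdot\|$ and for $|\cdot|$.

**(A2)** With $Q=K(t,\|x\|+\|y\|)(\lambda_{n,l}+|x-y|^2)$,
$$2(g_n(x)-g_l(y),x-y)+|h_n(x)-h_l(y)|^2\le Q,$$
$$\sum_k\big((h_n(x)-h_l(y))e_k,x-y\big)^2\le Q\,|x-y|^2. \tag{†}$$

Their Assumption (B) is the hypothesis of (ii) with $g$ in place of $f$, together with
$$\sum_k\langle T_nh(x)e_k,T_nx\rangle^2\le K(t,N)\qquad\text{for }\|x\|\le N. \tag{†}$$
Their Assumption (C) is the hypothesis of (iii) with the further requirements $V'>0$ and $V''\le0$. Their Theorem 2.1 asserts, under (A), a unique maximal solution that satisfies (7) with $\beta=|\cdot|$. It adds continuity in $H$ under (B), and non-explosion under (C).

To deduce it, take
$$f_n=b+g_n,\qquad\beta=|\cdot|,\qquad\varepsilon_n=\sup_{i,j\ge n}\lambda_{i,j}.$$
After discarding finitely many indices, the $\varepsilon_n$ are finite and tend to $0$. Enlarging $K$ within $\mathscr K$ where needed, we obtain:

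- (H1) from (R2) and (A1).
- (H2) from (R4) and (A1).
- (H3) for finite $n,l$ from (A2), (A1) and the bound in (R1). The convergence in (R1) lets us send $l\to\infty$, and then $n\to\infty$.
- (H4) from (R3) and the Lipschitz bound for $b$ in $|\cdot|$.

Under (B), replacing $g$ by $b+g$ changes the expression in (ii) by at most $2c_1^2N^2K(t,c_0N)$, so (ii) applies. Under (C), part (iii) applies directly. This proves [TW, Theorem 2.1] in full.

In [TW, Proposition 2.1], the factor $K(t,|x|)$ in (R4) and (A1) is replaced by $K(t,\mathbf B(x))$, where $\mathbf B\ge0$ is subadditive and $\mathbf B(x)\le C|x|$. The conclusion is (7) for $\mathbf B$. Subadditivity gives $|\mathbf B(x)-\mathbf B(y)|\le C|x-y|$, so this is the case $\beta=\mathbf B/C$ of our theorem.

**Remark.** Hypothesis (H) is strictly weaker than (A). Take $H=H^3(\mathbb T)$, $M=L^2(\mathbb T)$ and $\Lambda=(-\Delta)^{1/2}$, and consider $dX=\Delta X\,dt+\Lambda X\,dW$ with one Brownian motion. Truncating both coefficients to frequencies at most $n$ gives (H) with $\varepsilon_n=1/n$. But the condition † in (A2) would imply $(\Lambda x,x)^2\le K(t,1)|x|^4$ for $\|x\|\le1$, which fails for Fourier modes of high frequency.
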